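\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ri}{{\rm i}}
\newcommand{\uf}{u_{\rm form}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand\theass{(\Roman{ass})}

\begin{document}

\title[A bifurcation criterion with $\PT$-symmetry]{A necessary and sufficient condition for the bifurcation of bound states in the periodic Gross--Pitaevskii equation with $\PT$-symmetry}
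\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when small bound states of the one-dimensional Gross--Pitaevskii equation with bounded, periodic, $\PT$-symmetric coefficients bifurcate from a real simple band edge. No nondegeneracy condition is imposed. The edge carries a sequence of real coefficients, each obtained by finitely many integrations. Bifurcation occurs if and only if this sequence has a nonzero term and the first such term is negative. The first coefficient gives the sufficient condition of Dohnal and Pelinovsky, and we show that the deciding coefficient can have any index. We also prove bifurcation from exceptional points, where the eigenvalue has a Jordan block. When the first coefficient is negative, we find the exact order of the error in the envelope approximation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stationary Gross--Pitaevskii (GP) equation
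\begin{equation}\label{GP}
-u''+V(x)u+\sigma(x)|u|^2u=\omega u,\qquad x\in\R,
\end{equation}
with a real frequency $\omega$. A nonzero solution $u\in H^2(\R)$ is a \emph{bound state}. We call $\omega_*$ a \emph{bifurcation point} if there are bound states $u_k$ with frequencies $\omega_k\to\omega_*$ and $\|u_k\|_{L^\infty}\to0$. We ask which spectral edges of $\cL=-d^2/dx^2+V$ are bifurcation points. A function $f$ is called $\PT$-symmetric if $\overline{f(-x)}=f(x)$. The following two assumptions are in force throughout.

\begin{ass}\label{A1}
The functions $V,\sigma\in L^\infty(\R)$ are $2\pi$-periodic and $\PT$-symmetric.
\end{ass}

\begin{ass}\label{A2}
The number $\omega_*$ is real, and for one choice of the sign the solutions of $\cL u=\omega_*u$ with $u(x+2\pi)=\pm u(x)$ form a one-dimensional space.
\end{ass}

This space is spanned by a $\PT$-symmetric function $\phi$. The monodromy matrix at $\omega_*$ is a Jordan block, so there is a second solution $x\phi+q$ with $q(x+2\pi)=\pm q(x)$. After symmetrization we may take $\overline{q(-x)}=-q(x)$. The Wronskian
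\[
W=\phi^2+\phi q'-\phi'q
\]
is then a real nonzero constant. We write $\av f$ for the mean of $f$ over $(0,2\pi)$.

Put $\mu=\omega-\omega_*$, and let $\Delta(\omega)$ be the trace of the monodromy matrix. The Floquet exponent $\kappa$ near zero is defined by $2\cosh(2\pi\kappa)=\pm\Delta(\omega)$. Its square is a real analytic function of $\mu$, and
\[
\kappa^2=\nu\mu^n+O(\mu^{n+1}),\qquad \nu\ne0,\quad n\geq1.
\]
The edge is \emph{simple} if $n=1$. By \eqref{linear} below this means $\av{\phi^2}\neq0$, which by the Fredholm alternative is the algebraic simplicity of the eigenvalue. If $n\ge2$, the edge is an \emph{exceptional point}. A sign $\Omega\in\{-1,1\}$ is a \emph{gap side} if $\nu\Omega^n>0$. For small $\Omega\mu>0$ the frequency then lies outside the spectrum, and we take $\kappa>0$.

Dohnal and Pelinovsky \cite[Theorem 1]{DP} considered an edge of an isolated real band $\omega(k)$ of simple Bloch eigenvalues, with $\omega''(k_0)\ne0$ at the edge and with $\sigma$ locally in $H^s$, $1/2<s\le2$. They proved bifurcation when the effective nonlinear Schr\"odinger (NLS) equation has a bound state. For $|\mu|=\varepsilon^2$ they bounded the $H^s$ error of the NLS approximation by $C\varepsilon^{r+1/2}$ for every $r<1/2$. Their edges satisfy \ref{A2} with $n=1$. In our notation $\omega''(k_0)=2W/\av{\phi^2}$, so this number never vanishes at a simple edge. The cubic NLS coefficient is $\Gamma=\av{\sigma\phi^3\bar\phi}/\av{\phi^2}$, where the denominator comes from normalizing the adjoint eigenfunction as in \cite[Section 2]{DP}. Their sufficient condition therefore reads $\gamma_1<0$, where
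\begin{equation}\label{gamma1}
\gamma_1=\frac{\Gamma}{\omega''(k_0)}=\frac{\av{\sigma\phi^3\bar\phi}}{2W}.
\end{equation}
The last expression also makes sense at an exceptional point.

In Section \ref{S:av} we construct a real formal power series $G(\mu,\rho)$ which serves as an amplitude equation to all orders. If $u\approx A\phi$ decays at $-\infty$, then $\rho=|A|^2$ obeys $(\rho')^2\approx4\rho^2G(\mu,\rho)$. Each coefficient of $G$ is obtained from $\phi$, $q$ and $\sigma$ by finitely many integrations. We write
\[
G(0,\rho)=\gamma_1\rho+\gamma_2\rho^2+\cdots,\qquad m=\min\{k:\gamma_k\neq0\},
\]
with $m=\infty$ if all $\gamma_k$ vanish. The first coefficient is \eqref{gamma1}. For $m<\infty$ and $\mu$ on a gap side, set
\[
a=\left(\kappa^2/|\gamma_m|\right)^{1/(2m)},\qquad
\uf(x)=a\sech^{1/m}\!\big(m\kappa(x-x_0)\big)\,\phi(x),
\]
where $x_0\in\{0,\pi\}$. We call $u$ \emph{symmetric about} $x_0$ if $\overline{u(2x_0-x)}/u(x)$ is the same constant sign as for $\phi$. For $x_0=0$ this is the $\PT$-symmetry.

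Our main result settles the question at every simple edge.

\begin{theorem}\label{T1}
Let $n=1$. Then $\omega_*$ is a bifurcation point if and only if
\[
m<\infty\quad\text{and}\quad\gamma_m<0.
\]
In that case, for each small $\mu$ on the gap side and each $x_0\in\{0,\pi\}$, there is a bound state, symmetric about $x_0$, with
\begin{equation}\label{profile}
\big||u(x)|-|\uf(x)|\big|\le Ca(\kappa+a^2)e^{-\kappa|x-x_0|/2}.
\end{equation}
Bound states with $\omega\to\omega_*$ and $\|u\|_{L^2}\to0$ exist if and only if $\gamma_1<0$.
\end{theorem}

The next result includes exceptional points and gives the exact approximation error.

\begin{theorem}\label{T2}
Let $n\geq1$ be arbitrary and $\gamma_1\ne0$. Then $\omega_*$ is a bifurcation point if and only if there is a gap side and $\gamma_1<0$. In that case, for each small $\mu$ on a gap side and each $x_0\in\{0,\pi\}$, there is a bound state, symmetric about $x_0$, with
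\begin{equation}\label{upper}
\|u-\uf\|_{H^2}\le C\kappa^{1/2}(\kappa+|\mu|).
\end{equation}
If $V$ is not constant, every solution $v$ of \eqref{GP} at this frequency with $\|v\|_{L^\infty}\le1$ satisfies
\begin{equation}\label{lower}
\|v-\uf\|_{L^2}\ge c\,\kappa^{1/2}(\kappa+|\mu|).
\end{equation}
\end{theorem}

Both criteria follow from a statement about the roots of $G$. Fix a gap side $\Omega$. By the Weierstrass preparation theorem and the Newton--Puiseux theorem for formal series, there are integers $r\ge1$ and $l,p\ge0$ such that
\begin{equation}\label{puiseux}
G(\Omega t^r,\rho)=t^{rl}E(t,\rho)\prod_{i=1}^p\big(\rho-\rho_i(t)\big),
\qquad E(0,0)\ne0,\quad\rho_i\in t\,\C[[t]].
\end{equation}
Here $l>0$ exactly when $m=\infty$. A root is \emph{positive} if its coefficients are real and its leading coefficient is positive. Positive roots are ordered by the leading coefficients of their differences.

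\begin{theorem}\label{T3}
Let $n\geq1$ be arbitrary and let $\Omega$ be a gap side.
\begin{itemize}
\item[(a)] If there is no positive root, there is $c>0$ such that every bound state with $0<\Omega\mu<c$ has $\|u\|_{L^\infty}\ge c$.
\item[(b)] If the smallest positive root is simple, then for each small $\Omega\mu>0$ and each $x_0\in\{0,\pi\}$ there is a bound state symmetric about $x_0$. These states tend to zero in $L^\infty$ as $\mu\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
At a simple edge with $|\mu|=\varepsilon^2$ and $\gamma_1<0$, the function $\uf$ centred at $0$ differs from the ansatz of \cite{DP} by $O(\varepsilon^{5/2})$ in $H^2$. For nonconstant $V$, Theorem \ref{T2} thus shows that the error has the exact order $\varepsilon^{3/2}$ in every $H^s$ with $0\le s\le2$. The last assertion of Theorem \ref{T1} shows that the condition of \cite{DP} is necessary for bifurcation in these norms. For $m\ge2$ the bound states have small amplitude, of order $\varepsilon^{1/m}$, but they are not small in $L^2$.
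\end{remark}

\begin{remark}
Theorem \ref{T1} includes the case $m=\infty$, which no finite expansion can decide. It also cannot be shortened to a finite list of coefficients, since Proposition \ref{P:all} realizes every finite $m$ with either sign of $\gamma_m$. For real $V$ all band edges are simple, so the theorem applies to each of them.
\end{remark}

\begin{remark}
Two situations remain open, and both require a complex $V$. The first is an exceptional point with $\gamma_1=0$ at which the smallest positive root in \eqref{puiseux} is multiple. The second is an edge at which all linear solutions are periodic or antiperiodic, so that \ref{A2} fails. We do not address uniqueness or stability.
\end{remark}

\begin{remark}
For real coefficients, bifurcation into gaps was studied by K\"upper and Stuart \cite{KS}, and higher-order envelope expansions were justified by Ilan and Weinstein \cite{IW}. Dohnal and Romani \cite{DR} obtained an error bound of the expected optimal order for a Maxwell system. The upper bound \eqref{upper} at a simple edge is the analogue of those estimates. Belmonte-Beitia and Pelinovsky \cite{BP} derived quintic amplitude equations at the lowest edge for real even $V$ and real odd $\sigma$, and obtained bound states in a tight-binding limit. For $\PT$-symmetric lattices, two families at each edge were found by formal asymptotics in \cite{NY}, and a formal envelope equation at an exceptional point was derived in \cite{NZY}. We know of no earlier necessary and sufficient condition that allows arbitrary degeneracy, and of no earlier proof of this bifurcation at an exceptional point.
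\end{remark}

\begin{remark}
We treat \eqref{GP} as a reversible ordinary differential equation. Finding homoclinic orbits where an unstable manifold meets the symmetry set is a classical method. See Devaney \cite{Dev}, Iooss and P\'erou\`eme \cite{IP} for the reversible $1{:}1$ resonance, and Woods and Champneys \cite{WC} for its first degenerate case. The main additional ingredient here is Lemma \ref{L:weights}. When $m=\infty$, it leads to an averaging whose error is bounded by powers of $\mu$ alone, uniformly in the amplitude.
\end{remark}

The paper has three further sections. Section \ref{S:av} defines $G$ and constructs the averaging transformation. Section \ref{S:proof} proves the theorems. Section \ref{S:ex} computes $\gamma_2$ and shows that the degenerate cases occur.

\section{Floquet coordinates and averaging to all orders}\label{S:av}

Define $A$ and $B$ by $u=A\phi+Bq$ and $u'=A\phi'+B(\phi+q')$. This substitution has determinant $W$ and turns \eqref{GP} into
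\begin{equation}\label{AB}
A'=B-\frac{qf}{W},\qquad B'=\frac{\phi f}{W},\qquad f=(\sigma|u|^2-\mu)u.
\end{equation}
The coefficients are $2\pi$-periodic for either sign in \ref{A2}. The system is invariant under phase rotations and under $(A,B)(x)\mapsto(\bar A,-\bar B)(-x)$.

Where $A\ne0$, put $A=\sqrt\rho\,e^{\ri\theta}$ and $B/A=w=s+\ri j$. With $h=\phi+wq$ and $g=(\sigma\rho|h|^2-\mu)/W$ we obtain
\begin{equation}\label{ric}
\rho'=2\rho\re(w-qhg),\qquad w'=-w^2+h^2g,\qquad\theta'=\im(w-qhg).
\end{equation}
Together with $\mu'=0$, the first two equations form a polynomial system for $z=(\mu,\rho,s,j)$. Let $\Phi_x$ be its solution map from $0$ to $x$, let $\Phi=\Phi_{2\pi}$, and let $R$ be the reflection $s\mapsto-s$. Then
\[
\Phi_{x+2\pi}=\Phi_x\circ\Phi,\qquad R\Phi_xR=\Phi_{-x}.
\]
We write $O(\mu,\rho)$ for a series of the form $\mu f_1+\rho f_2$. If the $f_i$ converge and depend on $x$, their bounds are uniform in $x$.

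\subsection{The series $G$}

The linear part of \eqref{ric} is $\rho'=0$, $w'=(\sigma\phi^3\bar\phi\rho-\phi^2\mu)/W$, so $D\Phi(0)$ is unipotent. A formal map with unipotent linear part is the time-$2\pi$ map of a unique formal vector field $X$ with nilpotent linear part; see \cite[Section 3]{IY}. As an operator on formal series,
\[
X=\frac1{2\pi}\log(1+\cD),\qquad\cD f=f\circ\Phi-f.
\]
Since $\cD$ preserves the ideal $(\rho)$, the series $X\rho$ is divisible by $\rho$. Since $R\Phi R=\Phi^{-1}$, the reflection $R$ reverses $X$. Hence $X$ has the form
\begin{equation}\label{X}
\rho'=2s\rho\,U,\qquad s'=F,\qquad j'=2sH,
\end{equation}
where $U,F,H$ are real series in $\mu,\rho,\tau=s^2$ and $j$. Up to $O(\mu,\rho)$, the equations for $\log\rho$ and $w$ in \eqref{ric} are the autonomous equations $(\log\rho)'=2s$, $w'=-w^2$. Therefore
\begin{equation}\label{UFH}
U=1+O(\mu,\rho),\quad F=j^2-\tau+O(\mu,\rho),\quad H=-j+O(\mu,\rho).
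\end{equation}
For the same reason the formal Floquet transformation $\Psi_x=\Phi_x\circ e^{-xX}$ has the form
\begin{equation}\label{Psi}
(\rho,w)\mapsto\big(\rho(1+O(\mu,\rho)),\ w+O(\mu,\rho)\big).
\end{equation}
It is $2\pi$-periodic in $x$, satisfies $\Psi_0={\rm id}$ and $R\Psi_xR=\Psi_{-x}$, and carries \eqref{X} into \eqref{ric}.

If $\rho$ is used as the independent variable in \eqref{X}, the factor $s$ cancels. For $Y=(\tau,j)$ we get
\begin{equation}\label{BB}
\rho\,\partial_\rho Y=\cF(\mu,\rho,Y),\qquad\cF=(F,H)/U,
\end{equation}
with $\cF(0)=0$ and $D_Y\cF(0)=-I$. Let $Y=\sum Y_{ik}\mu^i\rho^k$ with $Y_{00}=0$. Equation \eqref{BB} says that $(k+1)Y_{ik}$ is the coefficient of $\mu^i\rho^k$ in $\cF+Y$. That coefficient involves only the coefficients of $Y$ at proper divisors of $\mu^i\rho^k$. Thus there is a unique formal solution, which we denote by
\[
Y=\big(G(\mu,\rho),J(\mu,\rho)\big).
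\]
This defines $G$.

We record three properties of this construction.

First, the solution converges if $\cF$ is replaced by a convergent series with $\cF(0)=0$ and $D_Y\cF(0)=-I$. Indeed, let $\cF^+$ be $\cF+Y$ with its coefficients replaced by their moduli. The solution is majorized by that of $Y=\cF^+(\mu,\rho,Y)$, which is analytic by the implicit function theorem.

Second, $\gamma_1,\dots,\gamma_k$ depend only on the Taylor polynomial of degree $2k+1$ of the period map of \eqref{AB} at $\mu=0$. That polynomial determines $U,F,H$ at $\mu=0$ modulo $\rho^{k+1}$.

Third, the terms of $F$ that are linear in $\mu$ and $\rho$ are $(\av{\sigma\phi^3\bar\phi}\rho-\av{\phi^2}\mu)/W$. This gives \eqref{gamma1} and $\partial_\mu G(0,0)=-\av{\phi^2}/W$.

The plane $\rho=0$ corresponds to the linear part of \eqref{AB}. Its period matrix has determinant one and, by reversibility, equals
\[
\exp\left[2\pi\begin{pmatrix}\ri b_0&b_1\\b_2&-\ri b_0\end{pmatrix}\right],
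\]
with real analytic $b_i(\mu)$ such that $b_0(0)=b_2(0)=0$ and $b_1(0)=1$. Thus $\kappa^2=b_1b_2-b_0^2$. By uniqueness, $X$ is the Riccati field $w'=b_2-2\ri b_0w-b_1w^2$ on this plane. Solving \eqref{BB} at $\rho=0$, we find
\begin{equation}\label{linear}
G(\mu,0)=\frac{\kappa^2}{b_1^2},\qquad J(\mu,0)=-\frac{b_0}{b_1},\qquad
\kappa^2=-\frac{\av{\phi^2}}{W}\mu+O(\mu^2).
\end{equation}
On a gap side, the expanding eigenvector has the slope $B/A=w_+=(\kappa-\ri b_0)/b_1$.

\subsection{Convergent truncations}

Put $\chi=1$ if $m<\infty$ and $\chi=0$ if $m=\infty$, and let $\eta=j-(1-\chi)J(0,\rho)$. In the coordinates $(\mu,\rho,s,\eta)$, give $s$ the weight $1$, give $\mu$ and $\eta$ the weight $2$, and give $\rho$ the weight $2\chi$. Let $\cI_k$ be the ideal generated by the monomials of weight at least $k$.

\begin{lemma}\label{L:weights}
The series $\eta$ converges, and $X\cI_k\subset\cI_{k+1}$ for all $k\ge0$.
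\end{lemma}

\begin{proof}
The inclusion follows if $X\rho\in\rho\,\cI_1$, $Xs\in\cI_2$ and $X\eta\in\cI_3$. The first relation is contained in \eqref{X}. For $m<\infty$ the other two follow from \eqref{UFH}.

Let $m=\infty$ and $J_0(\rho)=J(0,\rho)$. Equation \eqref{BB} at $\mu=0$ shows that $F$ and $H-\rho UJ_0'$ vanish at $\mu=\tau=\eta=0$. Hence both lie in $\cI_2$. This suffices, because $Xs=F$ and $X\eta=2s(H-\rho UJ_0')$.

It also shows that $X$ vanishes on the formal curve $(0,\rho,0,J_0(\rho))$, so $\Phi$ fixes this curve. Let $f(\rho,j)$ be the $s$-component of $\Phi(0,\rho,0,j)$. This series converges, $f(\rho,J_0(\rho))=0$, and
\[
f(0,j)=\re\frac{\ri j}{1+2\pi\ri j}=2\pi j^2+O(j^4).
\]
By Weierstrass preparation, $J_0^2+c_1J_0+c_2=0$ with convergent $c_i(\rho)$. Thus $(2J_0+c_1)^2$ converges. A formal square root of a convergent series in one variable converges, so $J_0$ converges.
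\end{proof}

\begin{lemma}\label{L:av}
Let $M\geq2$. Near $z=0$ there is an analytic change of variables $\Psi_x^M$ of the form \eqref{Psi}, Lipschitz and $2\pi$-periodic in $x$, with $\Psi_0^M={\rm id}$ and $R\Psi_x^MR=\Psi_{-x}^M$. There are also convergent real series $U_M=1+O(\mu,\rho)$, $G_M(\mu,\rho)$ and $J_M(\mu,\rho)$ such that
\begin{equation}\label{GM}
G_M-G,\ J_M-J\in(\mu,\chi\rho)^M
\end{equation}
and the following holds. Denote the new variables again by $\rho,s,j$, and put
\[
e=(s^2-G_M,\ j-J_M),\qquad d=|\mu|+\chi\rho,\qquad\cE=(d+|e|)^M.
\]
Then solutions with $\rho>0$ satisfy, almost everywhere,
\begin{align}
(\log\rho)'&=2sU_M+O(\cE),\label{rho}\\
s'&=U_M\,\rho\,\partial_\rho G_M+O(|e|+\cE),\label{s}\\
|e|'&\le-s|e|+C\cE\qquad\text{where }s\ge0.\label{e}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{L:weights}, $\cD=e^{2\pi X}-1$ maps $\cI_k$ into $\cI_{k+1}$. For every $L$ and every convergent $f$ we therefore have, modulo $\cI_L$,
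\[
Xf\equiv\frac1{2\pi}\sum_{1\le k<L}\frac{(-1)^{k+1}}k\cD^kf,\qquad
f\circ\Psi_x\equiv\sum_{k<L}\binom{-x/2\pi}{k}\cD^k(f\circ\Phi_x).
\]
These finite sums are analytic on a polydisc independent of $x\in[0,2\pi]$, and they are Lipschitz in $x$. Consequently, deleting all monomials of weight at least $2M+2$ from $U,F,H$ and $\Psi_x$ leaves convergent series $U_M,F_M,H_M$ and $\Psi^M_x$. The deletion preserves periodicity, the symmetry under $R$, and the forms \eqref{UFH} and \eqref{Psi}. In particular $\Psi^M_x$ is invertible near zero, uniformly in $x$.

Let $X_M$ be the field \eqref{X} with the truncated series, and write \eqref{ric} as $z'=\mathbf f(x,z)$. The identity $\partial_x\Psi_x+X\Psi_x=\mathbf f(x,\Psi_x)$ holds for the truncations modulo $\cI_{2M+2}$, since $X$ preserves this ideal. Hence the transformed system is $X_M$ plus an analytic remainder in $\cI_{2M+2}$, bounded uniformly in $x$. The $\rho$-component of the remainder is divisible by $\rho$, because the plane $\rho=0$ is preserved. The remainders in the equations for $\log\rho$, $s$ and $j$ are therefore
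\begin{equation}\label{rem}
O\big((s^2+|\eta|+d)^M\big).
\end{equation}

Let $Y_M=(G_M,J_M)$ be the convergent solution of \eqref{BB} with $\cF$ replaced by $\cF_M=(F_M,H_M)/U_M$. The substitution $(\tau,j)=(G,J)$ sends $\tau$ and $\eta$ into the ideal $(\mu,\chi\rho)$. So $(G,J)$ solves the truncated equation modulo $(\mu,\chi\rho)^M$, and the recursion gives \eqref{GM}. It follows that $s^2+|\eta|\le C(d+|e|)$, and \eqref{rem} is $O(\cE)$. This proves \eqref{rho}.

Since $F_M=U_M\rho\,\partial_\rho G_M$ at $Y=Y_M$, we also get \eqref{s}. Finally,
\[
e'=2sU_M\big[\cF_M(\mu,\rho,Y_M+e)-\cF_M(\mu,\rho,Y_M)\big]+O(\cE).
\]
As $U_M(0)=1$ and $D_Y\cF_M(0)=-I$, this gives \eqref{e} in a small neighbourhood of zero.
\end{proof}

From now on $\rho,s,j$ are the new variables. By \eqref{ric} and \eqref{Psi},
\begin{equation}\label{back}
|A|^2=\rho\big(1+O(\mu,\rho)\big),\quad B/A=s+\ri j+O(\mu,\rho),\quad\theta'=j+O(\mu,\rho).
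\end{equation}

\section{Nonlinear estimates; proofs of the theorems}\label{S:proof}

The argument has four steps.
\begin{enumerate}
\item Exclude small bound states whose frequency is not in a gap.
\item Show that a solution decaying at $-\infty$ follows the curve $e=0$ while $G_M$ stays positive.
\item Deduce that this solution either becomes large or reaches $s=0$, where it can be reflected.
\item Integrate the equation for $s$ to obtain the envelope.
\end{enumerate}
Positive constants $c,C$ are independent of $\mu$, and they may depend on $M$. By \eqref{GP}, a solution with $\|u\|_{L^\infty}\le1$ satisfies $\|u'\|_{L^\infty}\le C\|u\|_{L^\infty}$. Hence
\begin{equation}\label{Z}
Z:=|A|+|B|\le C\|u\|_{L^\infty}.
\end{equation}

\subsection{Frequencies in the spectrum}

\begin{lemma}\label{L:band}
There is $c>0$ such that every bound state with $|\mu|<c$ and $\kappa^2\le0$ has $\|u\|_{L^\infty}\ge c$.
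\end{lemma}

\begin{proof}
If $\kappa^2<0$, the fundamental matrix of the linear equation and its inverse are bounded. Since $\sigma|u|^2\in L^1$, Gronwall's inequality prevents $(u,u')$ from tending to zero. So there are no bound states.

It remains to consider a small bound state at $\mu=0$. Then $Z$ is small, belongs to $L^2$, and tends to zero at $\pm\infty$. Let $\alpha$ be a periodic primitive of $\sigma\phi^3\bar\phi/W-2\gamma_1$, and put $D=B-\alpha|A|^2A$. By \eqref{AB},
\[
A'=D+O(Z^3),\qquad D'=2\gamma_1|A|^2A+O(Z^2|D|+Z^5).
\]
Put $P=|D|^2+|A|^4$, so that $Z^4\le CP$.

If $\gamma_1>0$, then $(\re\bar AD)'=|D|^2+2\gamma_1|A|^4+O(ZP)\ge cP$. Since $\bar AD$ vanishes at both ends, $u=0$.

If $\gamma_1<0$, the function $|D|^2-\gamma_1|A|^4$ is comparable to $P$, and its derivative is $O(Z^2P)$. Gronwall's inequality from $-\infty$ gives $u=0$.

If $\gamma_1=0$, let $m_A$ and $m_D$ be the suprema of $|A|$ and $|D|$ over $(-\infty,x]$, and let $I=\int_{-\infty}^xZ^2$. Then $m_D\le CI(m_D+m_A^3)$, so $m_D\le Cm_A^3$ for $x$ near $-\infty$. It follows that $m_A^3\le3\int_{-\infty}^x|A|^2|A'|\le CIm_A^3$. Hence $m_A=0$ for such $x$, and again $u=0$.
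\end{proof}

\subsection{Outgoing solutions}

Let $\mu$ lie on a gap side. A nonzero solution is \emph{outgoing} if $(A,B)\to0$ as $x\to-\infty$. Every bound state is outgoing.

The origin is a hyperbolic fixed point of the period map of \eqref{AB}. Its local unstable manifold is a disc tangent to the complex line $B=w_+A$. The values of an outgoing solution at $x=-2\pi k$ lie on this disc for large $k$, so $(\rho,s+\ri j)\to(0,w_+)$ along these points. By \eqref{linear} and \eqref{GM}, the limit point has $s>0$ and $|e|\le C|\mu|^M$.

\begin{lemma}\label{L:trap}
Let $c_0>0$, $K>N\ge1$ and $M>K+N$. There is $\rho_0>0$ with the following property. Suppose that $\mu$ is on a gap side, $|\mu|\le\rho_0$, $0<\rho_+\le\rho_0$, and
\[
G_M(\mu,\rho)\ge c_0d^N\quad\text{for }0\le\rho\le\rho_+.
\]
Then every outgoing solution reaches $\rho=\rho_+$ at a finite point $x_1$. On $(-\infty,x_1]$ it satisfies $s>0$, $\rho'>0$ and $|e|\le d^K$.
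\end{lemma}

\begin{proof}
For all large $k$ the solution lies at $x=-2\pi k$ in the region $s>0$, $|e|<d^K$, $\rho<\rho_+$. For small $\rho_0$ this region is contained in the neighbourhood of Lemma \ref{L:av}. In it, $s^2\ge c_0d^N/2$ and $\cE\le Cd^M$. In particular $s\ge cd^N$, and \eqref{rho} gives $(\log\rho)'\ge c|\mu|^N$. So $d$ does not decrease. Where $|e|\ge d^K/2$, inequality \eqref{e} gives
\[
|e|'\le-cd^{K+N}+Cd^M<0.
\]
The solution can therefore leave the region only through $\rho=\rho_+$, and it does so at a finite point.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $\mu=\Omega t^r$ with $t>0$. In \eqref{puiseux}, replace $E$ and the $\rho_i$ by their Taylor polynomials $\hat E$ and $\hat\rho_i$ of degree $M$. Call the resulting real polynomial $\hat G$. By \eqref{GM},
\begin{equation}\label{Ghat}
G_M-\hat G\in t^{rl}(t,\rho)^{M-l}.
\end{equation}
No root is zero, because $G(\mu,0)\neq0$. For large $M$, both $G_M$ and $\hat G$ are positive at $\rho=0$ and small $t$, by \eqref{linear}.

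If $\rho_i$ is not positive, it is either nonreal or has a negative leading coefficient. In both cases there is $N_i$, independent of large $M$, such that $|\rho-\hat\rho_i|\ge ct^{N_i}$ for $\rho\ge0$. Also $|\rho-\hat\rho_i|\ge\rho/2$ for $\rho\ge Ct$. Thus, for small $t>0$ and $\rho\ge0$,
\begin{equation}\label{factor}
|\rho-\hat\rho_i(t)|\ge c(t+\rho)^{N_i}.
\end{equation}

\emph{Part (a).} Let $N'=\sum N_i$ and $N=l+N'$. By \eqref{Ghat} and \eqref{factor}, for large $M$,
\[
G_M\ge ct^{rl}(t+\rho)^{N'}\ge c_0d^N
\]
for all small $t>0$ and $\rho\ge0$. The last inequality uses $l=0$ if $m<\infty$, and $d=t^r$ if $m=\infty$. Lemma \ref{L:trap} now applies with a value $\rho_+$ independent of $\mu$. Every bound state reaches this value, and the claim follows from \eqref{back} and \eqref{Z}.

\emph{Part (b).} Let $\rho_1$ be the smallest positive root, and write $\hat G=(\hat\rho_1-\rho)Q$. Every other positive root exceeds $\hat\rho_1$ by at least a fixed power of $t$. Together with \eqref{factor}, this gives an integer $N$, independent of large $M$, such that for small $t$
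\[
\hat\rho_1\ge4t^N,\qquad Q\ge t^N\quad\text{for }0\le\rho\le\hat\rho_1+t^N.
\]
On this interval $\rho$ and $d$ are $O(t)$, and $\partial_\rho Q$ is bounded. Fix $K\geq2N+2$ and then a large $M>K+2N+1$. By \eqref{Ghat},
\begin{align}
G_M&\ge\tfrac12t^{2N+1}&&\text{for }0\le\rho\le\hat\rho_1-t^{N+1},\label{b1}\\
G_M&\le-\tfrac12t^{2N+1}&&\text{for }\rho=\hat\rho_1+t^{N+1},\label{b2}\\
\rho\,\partial_\rho G_M&\le-t^{2N}&&\text{for }|\rho-\hat\rho_1|\le2t^{N+1}.\label{b3}
\end{align}
By \eqref{b1} and Lemma \ref{L:trap}, every outgoing solution reaches $\rho=\hat\rho_1-t^{N+1}$ with $s>0$ and $|e|\le C_1t^K$.

Continue the solution as long as
\[
s>0,\qquad|\rho-\hat\rho_1|<2t^{N+1},\qquad|e|<2C_1t^K.
\]
The last two conditions, with \eqref{s} and \eqref{b3}, imply
\begin{equation}\label{cross}
s'\le-\tfrac12t^{2N}.
\end{equation}
This stage therefore has length at most $2t^{-2N}$. By \eqref{e} and \eqref{rho}, during it $|e|$ can grow and $\rho$ can decrease by at most $Ct^{M-2N}=o(t^K)$. Moreover $G_M\ge s^2-|e|\ge-2C_1t^K$, so by \eqref{b2} $\rho$ cannot reach $\hat\rho_1+t^{N+1}$. Thus the stage ends at a point $x_*$ with $s(x_*)=0$. This is the first zero of $s$, and \eqref{cross} holds near it.

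Now join a point of the punctured local unstable manifold to its image under the period map by a path in that punctured disc. Use the points of the path as data at $x=0$. These solutions approach the origin uniformly as $x\to-\infty$, and they have $s>0$ on a common half-line. By \eqref{cross} and continuous dependence, $x_*$ is continuous along the path. Its values at the two ends differ by $2\pi$. After a translation by a multiple of $2\pi$, we obtain an outgoing solution with $x_*=x_0$.

The map $\Psi^M_{x_0}$ commutes with $R$, so $B/A$ is imaginary at $x_0$. Choose the phase so that $A(x_0)>0$. Reversibility and uniqueness for \eqref{AB} then give
\begin{equation}\label{reflect}
(A,B)(2x_0-x)=(\bar A,-\bar B)(x).
\end{equation}
Hence $u$ is symmetric about $x_0$ and decays exponentially at both ends. It is a bound state, and $\|u\|_{L^\infty}^2\le Ct$. \qed

\subsection{The envelope and the proof of Theorem \ref{T1}}

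Suppose that $n=1$ or $m=1$, and fix a gap side. If $m=\infty$, then $n=1$ and $G$ is $\mu$ times a unit, so there are no roots. If $m<\infty$, then
\begin{equation}\label{two}
G=\nu\mu^n\big(1+O(\mu,\rho)\big)+\gamma_m\rho^m\big(1+O(\mu,\rho)\big).
\end{equation}
The leading terms of the roots are the $m$ distinct solutions of $\nu\mu^n+\gamma_m\rho^m=0$. All roots are therefore simple, and a root with a real leading coefficient is real, since conjugation permutes the roots. As $\nu\mu^n>0$, a positive root exists exactly when $\gamma_m<0$. Theorem \ref{T3} and Lemma \ref{L:band} now give the criteria in Theorems \ref{T1} and \ref{T2}.

Let $\gamma_m<0$ and $\delta=|\mu|+a^2$. Take $K$ in the preceding proof so large that $t^K\le\delta\kappa^2$. Consider any outgoing solution on $(-\infty,x_*]$. There $s\ge0$, $\rho\le Ca^2$ and $|e|+\cE\le C\delta\kappa^2$. For large $M$ the series $G_M$ also has the form \eqref{two}. Hence, by \eqref{s},
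\[
s^2=\kappa^2+\gamma_m\rho^m+O(\delta\kappa^2),\qquad s'=m\gamma_m\rho^m+O(\delta\kappa^2).
\]
Eliminating $\rho$ gives $s'=m(s^2-\kappa^2)+O(\delta\kappa^2)$.

The function $s_0=\kappa\tanh(m\kappa(x_*-x))$ solves this equation without the remainder and vanishes at $x_*$. The difference satisfies $(s-s_0)'=m(s+s_0)(s-s_0)+O(\delta\kappa^2)$. Since $s\ge0$,
\[
|s-s_0|(x)\le C\delta\kappa^2\int_x^{x_*}\frac{\cosh(m\kappa(x_*-y))}{\cosh(m\kappa(x_*-x))}\,dy\le C\delta\kappa.
\]
Also $\rho(x_*)=a^2(1+O(\delta))$. Integrating \eqref{rho} and using \eqref{back}, we obtain for $x\le x_*$
\begin{equation}\label{env}
\begin{gathered}
|A|=a\sech^{1/m}\!\big(m\kappa(x-x_*)\big)\exp\big(O(\delta)(1+\kappa|x-x_*|)\big),\\
B/A=O(\kappa+\delta).
\end{gathered}
\end{equation}
For $n=1$ we have $|\mu|\le C\kappa^2$. So \eqref{env}, \eqref{reflect} and $u=A\phi+Bq$ imply \eqref{profile}.

Estimate \eqref{env} applies to every bound state on the gap side. Integration over $[x_*-1/\kappa,x_*]$ gives
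\[
\|u\|_{L^2}^2\ge ca^2/\kappa\ge c\kappa^{2/m-1},
\]
and the states just constructed satisfy the reverse inequality with another constant. This quantity tends to zero exactly when $m=1$.

Finally, multiplying \eqref{GP} by $\bar u$ and using $\|u\|_{L^\infty}^2\le\|u\|_{L^2}\|u'\|_{L^2}$ yields $\|u'\|_{L^2}\le C(\|u\|_{L^2}+\|u\|_{L^2}^3)$. Bound states that are small in $L^2$ are thus small in $L^\infty$. By the criterion and Lemma \ref{L:band}, they require $\gamma_m<0$ and a frequency on the gap side. This proves the last assertion of Theorem \ref{T1}. \qed

\subsection{The approximation error; proof of Theorem \ref{T2}}

Now $m=1$ and $a=\kappa/\sqrt{|\gamma_1|}$. Consider the symmetric solution, with $\theta(x_0)=0$. It remains to control its phase.

Let $(s_+,j_+,\theta_+)$ describe the growing Floquet solution of the linear equation, in the plane $\rho=0$. The pair $(s_+,j_+)$ is the limit of translates of the outgoing solution. So it satisfies $s_+=O(\kappa)$ and the same bound on $e$. In particular $j_+=O(\mu)$, and $j-j_+=O(\kappa^2)$ for $x\le x_0$.

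By \eqref{back}, $\theta_+'=O(\mu)$. The Floquet multiplier of $A$ is positive, so the increment of $\theta_+$ over a period is a multiple of $2\pi$, and hence is zero. Again by \eqref{back},
\[
|\theta'-\theta_+'|\le C\big(\rho+|j-j_+|+|\mu||s-s_+|\big)\le C\kappa(\kappa+|\mu|).
\]
Therefore $|\theta(x)|\le C(\kappa+|\mu|)(1+\kappa|x-x_0|)$.

Put $y=\kappa(x-x_0)$ and $T=\sech y$, and denote $y$-derivatives by dots. With \eqref{env} and \eqref{reflect} we get, on all of $\R$,
\begin{equation}\label{point}
|A-aT|+|B|\le C\kappa(\kappa+|\mu|)e^{-|y|/2}.
\end{equation}
The definition of $A$ and $B$ gives the same bound for $u-\uf$ and its first derivative. It holds for the second derivative as well, because
\[
(u-\uf)''=(V-\omega_*)(u-\uf)+(\sigma|u|^2-\mu)u-2a\kappa\dot T\phi'-a\kappa^2\ddot T\phi.
\]
Taking $L^2$ norms proves \eqref{upper}.

For the lower bound consider the residual
\[
\mathcal R=(\cL-\omega)\uf+\sigma|\uf|^2\uf=-2a\kappa\dot T\phi'-a\mu T\phi+O(\kappa^3T).
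\]
If $v$ solves \eqref{GP} and $\|v\|_{L^\infty}\le1$, integration by parts gives
\begin{equation}\label{test}
\Big|\int\mathcal R\psi\,dx\Big|\le C\|v-\uf\|_{L^2}\|\psi\|_{H^2},\qquad\psi\in H^2(\R).
\end{equation}
As $V$ is not constant, $\phi'\not\equiv0$. Choose a smooth $p_0$ with $p_0(x+2\pi)=\pm p_0(x)$ and $\av{\phi'p_0}=1$. The functions $\psi_1=\dot Tp_0$ and $\psi_2=T\bar\phi$ have $H^2$ norms $O(\kappa^{-1/2})$.

For $f\in W^{1,1}(\R)$ and bounded periodic $b$ we have $\int f(y)b(x)\,dx=\kappa^{-1}\av b\int f+O(1)$. Since $\int T\dot T\,dy=0$, it follows that
\begin{align*}
\int\mathcal R\psi_1\,dx&=-2a\int\dot T^2dy+O\big(\kappa(\kappa+|\mu|)\big),\\
\int\mathcal R\psi_2\,dx&=-\frac{a\mu}\kappa\av{|\phi|^2}\int T^2dy+O\big(\kappa(\kappa+|\mu|)\big).
\end{align*}
The sum of the two moduli is at least $c(\kappa+|\mu|)$, and \eqref{test} gives \eqref{lower}. \qed

\section{The degenerate cases revisited}\label{S:ex}

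We first give a closed formula for the second coefficient.

\begin{proposition}
Let $\gamma_1=0$. Put $a_0=\sigma\phi^3\bar\phi/W$, $a_1=\sigma\phi^2\bar\phi q/W$ and $a_2=\sigma\phi^3\bar q/W$. Let $\alpha$ be the periodic primitive of $a_0$ with mean zero, and define real numbers by
\[
\av{a_1}=\ri\beta_1,\quad\av{a_2}=\ri\beta_2,\quad
\Lambda=\av{3a_1\alpha+a_2\bar\alpha-\alpha^2-2\alpha\re(\alpha-a_1)}.
\]
Then
\[
\gamma_2=\frac\Lambda3+\frac{(3\beta_1+\beta_2)(5\beta_2-9\beta_1)}{48}.
\]
\end{proposition}

\begin{proof}
The functions $a_1,a_2,\alpha$ satisfy $\overline{f(-x)}=-f(x)$, so the three numbers are real. At $\mu=0$ substitute $w=v+\alpha\rho$ in \eqref{ric}. At $x=0$ this shifts $j$ by a multiple of $\rho$, which does not change $G$. The new system has no linear terms. Hence the quadratic part of its formal vector field is the mean of its quadratic terms:
\[
\rho'=2\rho\re v,\qquad v'=-v^2+\ri\rho(3\beta_1v+\beta_2\bar v)+\Lambda\rho^2.
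\]
Equation \eqref{BB} now gives $J=j_1\rho+O(\rho^2)$ with $j_1=(3\beta_1+\beta_2)/4$, and $3\gamma_2=j_1^2+(\beta_2-3\beta_1)j_1+\Lambda$.
\end{proof}

\begin{example}
Let $V=0$, $\omega_*=0$ and $\sigma=\cos x+\ri b\sin x$ with $b\in\R$. Then $\phi=1$, $q=0$, $\gamma_1=0$ and $\gamma_2=(b^2-3)/6$. The edge is a bifurcation point if $b^2<3$, and it is not if $b^2>3$.
\end{example}

The next result shows that all the coefficients are needed. Its proof uses the commutator method of geometric control theory.

\begin{proposition}\label{P:all}
For every integer $m\ge1$ and every real $\gamma\neq0$ there are smooth $V$ and $\sigma$ satisfying \ref{A1} and \ref{A2}, with $\omega_*=0$ and $n=1$, such that $\gamma_1=\dots=\gamma_{m-1}=0$ and $\gamma_m=\gamma$.
\end{proposition}

\begin{proof}
On $\C^2$, with coordinates $(y,v)$, define the vector fields
\[
Z^k_\xi=|y+\xi v|^{2k}(y+\xi v)\,(-\xi,1).
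\]
For real $\xi$ these are Hamiltonian, with Hamiltonian $-|y+\xi v|^{2k+2}/(2k+2)$. Let $\mathfrak g_1$ be the real span of the $Z^1_\xi$ with $0<\xi<1$. By polynomial dependence on $\xi$, it contains $Z_\xi^1$ and $\partial_\xi Z^1_\xi$ for all real $\xi$. The Poisson bracket
\[
\{|y|^{2k+2},|y|^2\re(y\bar v)\}=(2k+2)|y|^{2k+4}
\]
and the shear $y\mapsto y+\xi v$ show that $[Z_\xi^k,\partial_\xi Z^1_\xi]$ is a nonzero multiple of $Z_\xi^{k+1}$.

Work modulo terms of degree greater than $2m+1$. Then $\mathfrak g_1$ generates a graded nilpotent Lie algebra containing all $Z^m_\xi$ with real $\xi$. Let $\mathcal G$ be the corresponding group of jets. Its abelianization is $\mathfrak g_1$.

For real $\beta\in C_c^\infty(0,1)$, let $T_\beta\in\mathcal G$ be the jet of the solution map of $d(y,v)/d\xi=\beta(\xi)Z^1_\xi$ over $[0,1]$. Its cubic part $\int\beta Z^1_\xi\,d\xi$ takes every value in $\mathfrak g_1$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group, so the $T_\beta$ generate $\mathcal G$. In particular, the jet $T_*$ of the solution map of $(y,v)'=(m+1)\gamma Z^m_x$ over $[0,\pi]$ is a finite product of factors $T_\beta^{\pm1}$.

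Choose a smooth curve $\xi:[0,\pi]\to\C$ from $0$ to $\pi$ with $\xi'\neq0$, and with $\xi'$ a positive constant near each end. Let it pass along the segment $[0,1]$ once for each factor, in order, going forwards for $T_\beta$ and backwards for $T_\beta^{-1}$. The turns are made in the complex plane. By spending almost all the time on a final real piece, we arrange that $\re\int_0^\pi dx/\xi'>0$.

Extend the curve by $\xi(-x)=-\overline{\xi(x)}$ and $\xi(x+2\pi)=\xi(x)+2\pi$. Put $\phi=(\xi')^{-1/2}$, using the continuous branch with $\phi(0)>0$, and put $V=\phi''/\phi$. Both functions are smooth, periodic and $\PT$-symmetric. A second solution is $\xi\phi$, so $q=(\xi-x)\phi$ and $W=1$. Also $\av{\phi^2}>0$. Thus \ref{A2} holds with $n=1$.

In the variables $y=A-xB$, $v=B$, system \eqref{AB} at $\mu=0$ reads
\[
(y,v)'=\sigma\phi^3\bar\phi\,Z^1_{\xi(x)}.
\]
Define $\sigma$ by $\sigma\phi^3\bar\phi=\beta(\xi)\xi'$ on each of the chosen passages, and by $\sigma=0$ elsewhere on $[0,\pi]$. Extend it to a periodic $\PT$-symmetric function. The solution map over $[0,\pi]$ then has the jet $T_*$.

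Consequently \eqref{AB} and the autonomous system $A'=B$, $B'=(m+1)\gamma|A|^{2m}A$ have the same half-period map up to degree $2m+1$. By reversibility the same is true of their period maps, so they have the same $\gamma_1,\dots,\gamma_m$. For the autonomous system, $U=1$, $H=-j$ and $F=j^2-\tau+(m+1)\gamma\rho^m$. Hence \eqref{BB} gives $G(0,\rho)=\gamma\rho^m$.
\end{proof}

We close with an exceptional point from which bound states bifurcate in both directions.

\begin{example}
Let $\phi=1+\ri\sqrt2\sin x$, $V=1/\phi$ and $\omega_*=1$. Then $\cL\phi=\phi$, and
\[
\av{\phi^2}=0,\qquad\av{\phi^{-2}}=3^{-3/2},\qquad\av{\phi^3\bar\phi}=-\tfrac12.
\]
The second solution $\phi\int\phi^{-2}$ is not periodic, so \ref{A2} holds with $W=3^{3/2}$.

The function $\Theta=(\phi+3)\cos x/(\ri\sqrt2)$ is a periodic primitive of $\phi^2$. With $u=\phi y$ and $\phi^2y'=\mu(v-\Theta y)$, the linear equation becomes $(y,v)'=\mu\phi^{-2}(v-\Theta y)(1,\Theta)$. Therefore
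\[
\kappa^2=\mu^2\big(\av{\Theta\phi^{-2}}^2-\av{\phi^{-2}}\av{\Theta^2\phi^{-2}}\big)+O(\mu^3).
\]
Here $\av{\Theta\phi^{-2}}=0$ and $\Theta^2\phi^{-2}=-\frac14(\phi^2+4\phi+27\phi^{-2})$. Thus $n=2$ and $\nu=(4+3\sqrt3)/(12\sqrt3)>0$, so both sides are gap sides.

For constant real $\sigma$ we have $\gamma_1=-\sigma/(4W)$. By Theorem \ref{T2}, the defocusing nonlinearity $\sigma=1$ produces bound states for all $\omega\neq1$ near $1$, with amplitude of order $|\omega-1|$. The focusing nonlinearity $\sigma=-1$ produces no small bound states near this frequency.
\end{example}

\end{document}
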